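\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Cov}{{\rm Cov}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\lra}{\leftrightarrow}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\Gt}{\mathcal{G}^{\rm t}}

\title{Sharpness of Phase Transitions in Quantum Anharmonic Crystals without Symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study scalar quantum anharmonic oscillators on $\mathbf{Z}^d$ with an attractive interaction of finite range, in an external field $h$. The dimension, the mass and the positive temperature are arbitrary. The anharmonic potential may be any confining polynomial of degree at least four; it need not be even or have the Lee-Yang property. Suppose that the second difference quotient of the pressure at a single point $h$ stays bounded along some sequence of increments tending to zero. We prove that, in a neighborhood of $h$: (a) the tempered Euclidean Gibbs measure is unique; (b) its correlations decay exponentially; (c) the periodic partition functions have no complex zeros, and the pressure is analytic. Thus the thermodynamic susceptibility is infinite at every point of phase transition, and these points form a closed set of Lebesgue measure zero. As the field varies, there are no massless phases and no transitions of order higher than two.
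\end{abstract}

\section{Introduction}

A light particle trapped in a crystal cell, such as a proton on a hydrogen bond, often moves in a potential with several wells. These wells need not be equivalent. The collective behavior of such particles is modeled by the formal Hamiltonian
\begin{equation}\label{H}
H=\sum_{x\in\mathbf{Z}^d}\Big[\frac{p_x^2}{2m}+\frac a2 q_x^2+V(q_x)-hq_x\Big]-\frac12\sum_{x,y}J_{xy}q_xq_y,\qquad J_{xy}\ge0 .
\end{equation}
In the Euclidean approach, which goes back to \cite{AHK}, equilibrium states are Gibbs measures of a lattice system of loops. Kozitsky and Pasurek \cite{KP} constructed the set $\Gt$ of tempered Euclidean Gibbs measures and the pressure $p(h)$. They proved that $\Gt$ is a singleton wherever $p$ is differentiable. They also gave explicit conditions for uniqueness: high temperature, small mass, or a nonzero field together with an even potential of Lee-Yang type. On the other side, first order transitions occur for $d\ge3$, both for even potentials \cite{KP} and for asymmetric ones \cite{KK}.

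These results leave open what can happen between the explicit regimes. A phase transition may be defined by multiplicity of Gibbs measures, by a singularity of the pressure, by an infinite susceptibility, or by an infinite correlation length; see \cite{KKK} for a discussion in the present setting. A priori, the pressure could be smooth without being analytic, the susceptibility could make a finite jump, and correlations could decay slowly on a whole interval of fields. Statements which exclude such behavior are called sharpness theorems. For ferromagnets, the ones in the literature rest on the symmetry $q\mapsto-q$. It enters through correlation inequalities, through the random-cluster representation, or through the Lee-Yang theorem.

Here we prove sharpness with no symmetry and in every dimension. A finite second derivative of $p$ at one point implies uniqueness, exponential decay and analyticity near that point (Theorem \ref{main}). Consequently, the susceptibility is infinite at each singularity of $p$, and the crystal has a finite correlation length off a closed null set of fields (Theorem \ref{cor}).

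The proof compares independent copies of the crystal in different fields. The space-time region where two copies differ splits into clusters, on which the copies can be exchanged. A variance inequality for decision trees gives a dichotomy: either correlations decay exponentially at $h$, or the copies in the fields $h\pm s$ have infinite clusters of density at least $cs$. The second alternative does not by itself contradict a finite susceptibility, and the main work is to exclude it. To do so we introduce further copies and use them to build a sparse random set, independent of the first two copies, whose removal breaks up their large clusters. We then show that a finite susceptibility prevents any independent sparse set from doing this.

Section 2 describes the model and collects the estimates we need. The theorems are stated and compared with earlier work in Section 3. Section 4 introduces the clusters, Section 5 contains the argument just outlined, and Section 6 proves the dichotomy. The proofs are completed in Section 7.

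\section{Euclidean Gibbs Measures}

\subsection{The model}

We fix $d\ge1$ and $m,a,\beta>0$. On $\mathbf{Z}^d$ and on the torus $\mathbf{T}_L=(\mathbf{Z}/L\mathbf{Z})^d$ we use the supremum distance. We write $\Lambda_n=[-n,n]^d\cap\mathbf{Z}^d$, and $A^r$ for the set of sites within distance $r$ of $A$.

\vskip.1cm\noindent
{\bf Assumption (A)} The intensities $J_{xy}=J_{yx}\ge0$ are translation invariant and vanish unless $0<|x-y|\le R$, where $R\in\mathbf{N}$. The potential $V\in C^3(\mathbf{R})$ satisfies $V(v)\ge A_V|v|^{2r}+B_V$ with $A_V>0$, $r>1$, and
\[
\lim_{|v|\to\infty}V''(v)=+\infty,\qquad \sup_v\frac{|V'''(v)|}{1+|V''(v)|}<\infty .
\]
Every polynomial of even degree at least four with positive leading coefficient qualifies. The last condition implies that $V$, $V'$, $V''$ grow at most exponentially. We put $\hat J=\sum_yJ_{0y}$ and call $\{x,y\}$ an edge if $J_{xy}>0$.

Let $S_\beta$ be the circle of length $\beta$. An integral with no indicated domain or measure is taken over $S_\beta$ with respect to ${\rm d}\tau$. A loop is a continuous function on $S_\beta$. By $|\cdot|_*$ we denote the H\"older norm of exponent $1/4$, which dominates the supremum norm. Let $\gamma$ be the centered Gaussian measure on loops with covariance $(-m\,{\rm d}^2/{\rm d}\tau^2+a)^{-1}$. For a finite set $\Lambda$, the kernel $\pi_\Lambda(\cdot|\xi)$ is the probability measure on configurations equal to $\xi$ off $\Lambda$ which is proportional to
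\begin{equation}\label{pi}
\exp\Big\{\sum_{\{x,y\}\cap\Lambda\ne\emptyset}J_{xy}\int\omega_x\omega_y-\sum_{x\in\Lambda}\int\big(V(\omega_x)-h\omega_x\big)\Big\}\prod_{x\in\Lambda}\gamma({\rm d}\omega_x).
\end{equation}
The set $\Gt_h$ consists of the solutions of the corresponding Dobrushin-Lanford-Ruelle (DLR) equations for which $\sum_xe^{-c|x|}\int\omega_x^2<\infty$ a.s. for every $c>0$. The pressure $p(h)$ is the limit of $|\Lambda_n|^{-1}$ times the logarithm of the total mass of (\ref{pi}), with $\Lambda=\Lambda_n$ and $\xi=0$. On $\mathbf{T}_L$, $L>2R$, the same formula defines the periodic measure $\mu_{L,h}$ and the partition function $Z_L(h)$, which is entire in $h$.

The letters $K$, $c$ stand for positive constants that may change from line to line. Unless indicated otherwise, they depend only on the model and are uniform for $h$ in bounded sets. The following facts are Theorems 3.1 and 3.2, Lemma 4.1, Proposition 7.1, Theorem 3.10 and Corollary 3.11 of \cite{KP}.

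\begin{proposition}\label{kp}
There is $\lambda>0$ such that the following holds.

(a) The set $\Gt_h$ is non-void, and $\sup_x\mu(\exp\lambda|\omega_x|_*^2)<\infty$ for $\mu\in\Gt_h$.

(b) For every $\vartheta>0$ there is $K_\vartheta$ such that
\[
\log\pi_{\{x\}}\big(\exp\lambda|\omega_x|_*^2\,\big|\,\xi\big)\le K_\vartheta+\vartheta\sum_{0<|y-x|\le R}\lambda|\xi_y|_*^2 .
\]

(c) The measures $\pi_\Lambda(\cdot|\xi)$ obey the FKG inequality and increase stochastically with $\xi$.

(d) The pressure exists and is convex. If it is differentiable at $h$, then $|\Gt_h|=1$.
\end{proposition}
The FKG inequality extends from continuous to measurable increasing functions $f$. Indeed, for bounded $f$ the averages $c^{-1}\int_0^cf(\omega+v)\,{\rm d}v$ over constant shifts in $\Lambda$ are increasing and Lipschitz in the supremum norm, and they converge to $f$ in $L^1$ as $c\to0$.

\subsection{Moment estimates and convergence}

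\begin{lemma}\label{mom}
Let $A\subset\Delta$ be finite subsets of $\mathbf{Z}^d$ or $\mathbf{T}_L$. Then
\[
\log\pi_\Delta\Big(\exp\sum_{x\in A}\lambda|\omega_x|_*^2\,\Big|\,\xi\Big)\le K\sum_{x\in A}\rho_x,\qquad
\rho_x=1+\sum_{y\in\Delta^R\setminus\Delta}e^{-|x-y|}\lambda|\xi_y|_*^2 .
\]
For $\mu_{L,h}$ and for $\mu\in\Gt_h$ the same holds with $\rho_x=1$.
\end{lemma}
{\bf Proof:}
Color $\Delta$ with $k=(2R+1)^d$ colors so that distinct sites within distance $R$ have different colors. For $b:\Delta^R\to[0,1]$ let $F(b)=\log\pi_\Delta(\exp\sum_xb_x\lambda|\omega_x|_*^2\,|\,\xi)$. Let $K_0$ be the least constant such that $F(b)\le K_0\sum b_x\rho_x$ whenever $b\le1/k$. It is finite because $F$ is finite, increasing and convex, with $F(0)=0$.

Let $b\le1/k$ and let $b^i$ be its restriction to the $i$-th color. By H\"older's inequality, and then by Proposition \ref{kp}(b) and Jensen's inequality,
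\[
F(b)\le\sum_{x\notin\Delta}b_x\rho_x+\frac1k\sum_iF(kb^i),\qquad F(kb^i)\le kK_\vartheta\sum_xb^i_x+F(\tilde b^i),
\]
where $\tilde b^i_y=\vartheta k\sum_{|x-y|\le R}b^i_x$. Take $\vartheta=(2k^2e^R)^{-1}$. Then $\tilde b^i\le1/k$. Since $\rho_y\le e^R\rho_x$ for $|x-y|\le R$, we get $K_0\le1+K_\vartheta+K_0/2$. This proves the estimate with $\lambda/k$ in place of $\lambda$ on the left. From now on $\lambda$ denotes this smaller constant.

For $\mu_{L,h}$ take $\Delta=\mathbf{T}_L$. For $\mu\in\Gt_h$, truncate the exponential, apply the DLR equation, and note that $\rho_x\to1$ in $L^1(\mu)$ as $\Delta\nearrow\mathbf{Z}^d$.
$\blacksquare$

\begin{lemma}\label{conv}
Let $\Gt_h=\{\mu\}$ and $h_k\to h$. Suppose that $\mu_k$ satisfies the DLR equations with field $h_k$ in $\Lambda_k$, and that $\mu_k(\exp\lambda|\omega_x|_*^2)\le K$ for $x\in\Lambda_k$. Then the marginals of $\mu_k$ on every finite set converge to those of $\mu$ in total variation.
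\end{lemma}
{\bf Proof:}
The moment bound gives tightness. The marginal of $\pi_\Lambda(\cdot|\xi)$ on $\Lambda$ is continuous in total variation as a function of $h$ and of finitely many loops $\xi_y$. Hence every limit point solves the DLR equations. It is tempered by the moment bound, and so equals $\mu$. The same continuity upgrades weak convergence to the convergence stated.
$\blacksquare$

\vskip.1cm
We note three consequences. A unique Gibbs measure obeys the FKG inequality for local functions and their monotone limits. If $p$ is differentiable at $h$, then $p'(h)=\mu(\int\omega_0)$, by convexity of the finite-volume pressures. Finally,
\begin{equation}\label{per}
L^{-d}\log Z_L(h)\to p(h).
\end{equation}
Indeed, by Jensen's inequality and Lemma \ref{mom}, removing the edges which close the torus changes $\log Z_L$ by $O(L^{d-1})$.

\section{The Results}

\subsection{The criterion and the set of transition points}

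We say that $\mu$ is \emph{exponentially clustering} with constants $K,c$ if
\begin{equation}\label{clust}
|\Cov_\mu(F,G)|\le K\,|A|\,|B|\,\|F\|_{L^4(\mu)}\|G\|_{L^4(\mu)}\,e^{-c\,{\rm dist}(A,B)}
\end{equation}
whenever $F$ and $G$ depend on the loops in finite sets $A$ and $B$.

\begin{theorem}\label{main}
Let Assumption (A) hold. For every $h\in\mathbf{R}$ the following are equivalent.

(a) $\displaystyle\liminf_{s\downarrow0}\ \frac{p(h+s)+p(h-s)-2p(h)}{s^2}<\infty$.

(b) The measures $\mu_{L,h'}$ are exponentially clustering, with the same constants for all $L$ and all $h'$ near $h$.

(c) There is a complex disc centered at $h$ in which no $Z_L$ vanishes.

(d) The pressure is real analytic near $h$.

\noindent If they hold, then for all $h'$ near $h$ the set $\Gt_{h'}$ consists of one measure $\mu$. This measure is exponentially clustering, uniformly in $h'$, and
\begin{equation}\label{fdt}
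p''(h')=\sum_x\Cov_\mu\Big(\int\omega_0,\int\omega_x\Big).
\end{equation}
\end{theorem}

Let $\Sigma$ be the set of fields at which these conditions fail, and let $p'_\pm$ be the one-sided derivatives of $p$. Up to the factor $\beta$, the derivative of $p$ is the polarization.

\begin{theorem}\label{cor}
The set $\Sigma$ is closed and has Lebesgue measure zero. At every $h\in\Sigma$,
\[
\lim_{s\downarrow0}\frac{p'_+(h+s)-p'_-(h-s)}{2s}=+\infty .
\]
In particular, if the polarization is Lipschitz on an open interval of fields, then it is analytic there.
\end{theorem}

\subsection{Comments}

\begin{itemize}
\item {\bf Theorem \ref{main}.} For Ising ferromagnets in zero field, finite susceptibility implies exponential decay by Simon's inequality \cite{Sim}. The susceptibility is finite up to the critical point by \cite{ABF}, and this was extended to the quantum Ising model in \cite{BG}. For classical real spins with an even single-site measure, sharpness in zero field was recently proven in \cite{PV} and, for a class of potentials, in \cite{EHL}. In a nonzero field, decay and analyticity follow from the Lee-Yang theorem where it applies \cite{PL,FR}; see \cite{CI} for the quantum Ising model. All these works assume that the single-site measure is even, up to a linear term. For a general potential and arbitrary parameters, the closest statement we know is Proposition \ref{kp}(d). It gives uniqueness at one point, with no rate of decay.

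\item {\bf Theorem \ref{cor}.} For even potentials of Laguerre type, Theorem 3.14 of \cite{KP} locates the transitions at $h=0$. No such statement can hold for all potentials \cite{KK}. Theorem \ref{cor} is a substitute for the Lee-Yang theorem that does hold under Assumption (A): the zeros can approach the real axis only on a null set, at points of infinite susceptibility.

\item {\bf The methods.} Exchanging two copies on their disagreement clusters is an idea of \cite{vdB,CMR,She}, see also \cite{AHP,EHL}. Our rule for joining excursions is a continuous-time form of the one in \cite{She,Lupu}. The decision-tree inequality originates in \cite{OSSS}, and its Poisson version is in \cite{LPY}. Its extension to monotonic measures and its use for sharpness are due to \cite{DRT}, whose interpolation we follow. That mixing implies analyticity was shown for the Ising model in \cite{Ott}; we obtain the analogous step by a different argument. The main new ingredients are Proposition \ref{lr} and the bound on the influence of a whole loop in Proposition \ref{osss}.

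\item {\bf Scope.} We do not obtain a rate of divergence of the susceptibility, and we do not show that $\Sigma$ is finite. Ground states, vector displacements, and decay inside coexisting phases are not treated.
\end{itemize}

\section{Properties of the Disagreement Clusters}

\subsection{A change of variables}

Assumption (A) is stable under adding a linear function to $V$. We may therefore suppose that the point $h$ in Theorem \ref{main} is $0$, and consider fields $t\in[-1,1]$.

Fix $\kappa>0$ with $\kappa(\hat J+\sup(V'')^-)\le1/2$. The shift $\omega\mapsto\omega+\kappa t$ maps the Gibbs measures and the periodic measures in the field $t$ onto those of the crystal with zero field and potential
\[
V_t(v)=V(v-\kappa t)-(1+\kappa a-\kappa\hat J)\,tv .
\]
From now on we work with this family and denote its kernels by $\pi_{\Lambda,t}$. Lemmas \ref{mom} and \ref{conv} apply to it without change. We call $t$ a \emph{uniqueness point} if $p'(t)$ exists, and then write $\nu_t$ for the Gibbs measure of $V_t$. It is translation invariant.

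Put $\psi_t=-\partial_tV_t$. Then $\psi_t'=1+\kappa(a-\hat J+V_t'')\ge\frac12+\kappa(V_t'')^+$, and hence $|\partial_t\psi_t'|\le K\psi_t'$. Thus
\begin{equation}\label{psi}
\psi_t'\ge\tfrac12,\qquad\psi_t'\ge\kappa(a+V_t''),\qquad\psi_t'\le e^{K|t-u|}\psi_u' .
\end{equation}
By the first inequality, $\nu_t$ increases stochastically with $t$. The second one is the reason for the shift. Let $f$ be increasing, and let $\one_x$ be the configuration equal to $1$ at $x\in\Lambda$ and to $0$ elsewhere. Under $\pi_{\Lambda,t}(\cdot|\xi)$, a change of variables and the FKG inequality give
\begin{align}
\frac{{\rm d}}{{\rm d}v}\EE f(\omega+v\one_x)\Big|_{v=0}&=\Cov\Big(f,\int\big(a\omega_x+V_t'(\omega_x)-\sum_yJ_{xy}\omega_y\big)\Big)\notag\\
&\le\frac1\kappa\Cov\Big(f,\int\psi_t(\omega_x)\Big).\label{ibp}
\end{align}

\subsection{Clusters and their signs}

Let $\phi,\phi'$ be independent configurations with potentials $V_t,V_u$, and put $\zeta=\phi-\phi'$. An \emph{excursion} at $x$ is a connected component of $\{\tau:\zeta_x(\tau)\ne0\}$. Let $\Pi$ be an independent Poisson process of unit intensity on $\{\text{edges}\}\times S_\beta\times\mathbf{R}_+$. A point $(\{x,y\},\tau,v)$ of $\Pi$ creates a \emph{bridge} at $(\{x,y\},\tau)$ if
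\[
v<J_{xy}\,\zeta_x(\tau)\zeta_y(\tau).
\]
A bridge joins two excursions of the same sign. A \emph{cluster} is a maximal family of excursions connected by bridges; it is positive or negative. We write $\sum_+$ and $\sum_-$ for sums over the clusters of a given sign. For uniqueness points $t,u$, the law of $(\phi,\phi',\Pi)$ with $\phi\sim\nu_t$ and $\phi'\sim\nu_u$ is denoted by $\PP_{t,u}$.

Let $C_x$ be the union of the excursions of a cluster $C$ at $x$. If $C_x\neq\emptyset$, we say that $C$ touches $x$ and write $C\ni x$. Let $N(C)$ be the number of sites touched. The cluster is \emph{finite} if $N(C)<\infty$ and \emph{trivial} if $N(C)=1$. A prime on a sum excludes trivial clusters. We set
\begin{gather*}
\alpha_x(C)=\int_{C_x}|\zeta_x|,\qquad\alpha(C)=\sum_x\alpha_x(C),\\
M(C)=\sum_x\int_{C_x}|\psi_0(\phi_x)-\psi_0(\phi'_x)|,\qquad\|C\|=N(C)+M(C).
\end{gather*}
We call $\alpha(C)$ the area. For $t\ge u$, define $Q(C)$ like $M(C)$, with the nondecreasing function $D=V_u-V_t$ in place of $\psi_0$. By (\ref{psi}), for $t>u$,
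\begin{equation}\label{QM}
\alpha(C)\le2M(C),\qquad e^{-K(|t|+|u|)}\le\frac{Q(C)}{(t-u)M(C)}\le e^{K(|t|+|u|)} .
\end{equation}

We write $x\lra y$ if $x=y$ or some positive cluster touches both sites, and put $\cC_x=\{y:x\lra y\}$. Only finitely many bridges end at each site, so $\cC_x$ is infinite exactly when an infinite positive cluster touches $x$. We then write $x\lra\infty$. A function of the pair is called \emph{increasing} if it increases in $(\phi,-\phi',\Pi)$. Positive clusters grow in this order, and the FKG inequality holds for it.

\begin{lemma}\label{sign}
Let $t\ge u$, and let both copies satisfy their DLR equations in a finite set $\Delta$. Condition on $\phi+\phi'$, on $|\zeta|$, on the bridges, and on the signs of the clusters touching $\Delta^c$. Then the signs of the other clusters are independent, and $C$ is positive with probability $(1+e^{-Q(C)})^{-1}$.
\end{lemma}
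{\bf Proof:}
Under $\gamma\otimes\gamma$ the sum and the difference of the two loops are independent. The law of the difference has, with respect to a Brownian loop measure, a density that depends only on its modulus. Given the modulus, its excursions therefore carry independent fair signs.

Next, $\phi_x\phi_y+\phi_x'\phi_y'=\frac12(\phi_x+\phi_x')(\phi_y+\phi_y')+\frac12\zeta_x\zeta_y$. The bridges on $\{x,y\}$ form a Poisson process of intensity $J_{xy}(\zeta_x\zeta_y)^+$. Its density, multiplied by $\exp(\frac12J_{xy}\int\zeta_x\zeta_y)$, is proportional to
\[
\exp\Big(-\frac12J_{xy}\int|\zeta_x\zeta_y|\Big)\prod_{\text{bridges}}J_{xy}(\zeta_x\zeta_y)^+(\tau).
\]
This does not change when the sign of a cluster is reversed. Finally, the potentials contribute a factor independent of the signs, times $\exp(\frac12\sum_+Q(C)-\frac12\sum_-Q(C))$.
$\blacksquare$

\vskip.1cm
Letting $\Delta\nearrow\mathbf{Z}^d$, we get the same description of the signs of all finite clusters under a product of Gibbs measures.

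\subsection{Size and area}

A cluster may touch a site with a very small excursion, or at a place where the loops are very large. The next lemma shows that neither effect matters on average. Put
\[
H_x=|\phi_x|_*^2+|\phi_x'|_*^2,\qquad w_x=1+\sum_{|y-x|\le R}H_y+\#\{\text{bridges ending at }x\}.
\]
At most $w_x$ nontrivial clusters touch $x$.

\begin{lemma}\label{size}
Under $\PP_{t,u}$, every infinite cluster has infinite area a.s. Let $F(C)\ge0$ be a translation invariant function of a cluster. Suppose that it is bounded on infinite clusters and that $F(C)\le b\|C\|^2$ on finite ones. Then
\begin{equation}\label{sz}
\EE_{t,u}\Big[w_0\sideset{}{'}\sum_{C\ni0}F(C)\Big]\le K\,\EE_{t,u}\sum_C\alpha_0(C)F(C)\one\{\|C\|\le KM(C)\}+Kb .
\end{equation}
\end{lemma}
{\bf Proof:}
Call $x$ \emph{thin} if a bridge ends on an excursion at $x$ of area less than $\eta\le1$. An excursion of height $v$ stays above $v/2$ on an arc of length at least $\min\{\beta,(v/2|\zeta_x|_*)^4\}$. So the excursions of area less than $\eta$ have height at most $K\eta^{1/5}(1+H_x)^{1/2}$. Given the loops, the number of bridges on $\{x,y\}$ that end on such excursions is Poisson, with mean at most $K\eta^{1/5}(1+H_x+H_y)$.

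By Lemma \ref{mom}, for every $k$ we can thus choose $\eta$ so that
\[
\EE\exp\big(k\,\#\{\text{thin sites of }A\}\big)\le e^{K|A|}
\]
for all finite $A$, with $K$ independent of $k$. In the same way, $\EE\exp(c\sum_{x\in A}w_x)\le e^{K|A|}$. Call $A$ \emph{exceptional} if more than half of its sites are thin or if $\sum_{x\in A}w_x>K_1|A|$. There are at most $K^n$ connected sets of $n$ sites containing $0$. Hence, for small $\eta$ and large $K_1$,
\begin{equation}\label{exc}
\PP(\text{some connected }A\ni0\text{ with }|A|=n\text{ is exceptional})\le e^{-n}.
\end{equation}
Let $P$ be a connected subfamily of a nontrivial cluster. If the set of sites touched by $P$ is not exceptional, then
\begin{equation}\label{heavy}
N(P)\le\sum_{x:\,P\ni x}w_x\le(2K_1/\eta)\,\alpha(P).
\end{equation}
The first claim follows by the Borel-Cantelli lemma.

We now split the left side of (\ref{sz}) into three parts. For finite clusters satisfying (\ref{heavy}), translation invariance (mass transport) allows us to replace $w_0$ by $\alpha_0(C)\sum_{x:\,C\ni x}w_x/\alpha(C)\le K\alpha_0(C)$. These clusters also satisfy $\|C\|\le KM(C)$.

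The other finite clusters contribute at most $Kb$. Indeed, if $C\ni0$ and $N(C)=n$, then $\|C\|\le n+\sum_{|x|\le nR}\int|\psi_0(\phi_x)-\psi_0(\phi'_x)|$. Use this together with (\ref{exc}), Lemma \ref{mom} and the Schwarz inequality, and sum over $n$.

For infinite clusters, apply (\ref{heavy}) to their connected components inside $\Lambda_L$. A component touching $\Lambda_{L-\sqrt L}$ touches at least $\sqrt L/R-1$ sites, so by (\ref{exc}) the exceptional ones contribute $o(L^d)$ in expectation. Sum over the sites of $\Lambda_{L-\sqrt L}$, divide by $|\Lambda_L|$, and let $L\to\infty$.
$\blacksquare$

\subsection{Raising a configuration}

Let $t>u$ be uniqueness points. Mark each positive cluster independently with probability $1-e^{-Q(C)}$, and let $\cD$ be the set of sites touched by marked clusters. We call $\cD$ the \emph{marked set}. Let $\phi^+$ be equal to $\phi$ on the marked clusters and to $\phi'$ elsewhere. We call it the \emph{raised version} of $\phi'$. Clearly $\phi^+\ge\phi'$, with equality at the sites outside $\cD$. Put
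\begin{equation}\label{Rdef}
\cR(t,u)=\EE_{t,u}\int\zeta_0=p'(t)-p'(u)+\kappa\beta(t-u).
\end{equation}

\begin{lemma}\label{raise}
The configuration $\phi^+$ has the law $\nu_t$. There are no infinite negative clusters, and
\begin{gather}
\cR(t,u)=\EE_{t,u}\sum\nolimits_+\alpha_0(C)(1-e^{-Q(C)})\ge\EE_{t,u}\sum\nolimits_-\alpha_0(C)(e^{Q(C)}-1),\label{R}\\
\PP(0\in\cD)\le K\,\cR(t,u).\label{dens}
\end{gather}
Let $F\ge0$ be increasing and $G\ge0$ decreasing, each a monotone limit of local functions of the same kind. Then for every site $z$,
\begin{equation}\label{neg}
\EE[F(\phi');z\in\cD]\le\nu_u(F)\,\PP(0\in\cD),\qquad
\EE[G(\phi^+);z\in\cD]\le\nu_t(G)\,\PP(0\in\cD).
\end{equation}
\end{lemma}
{\bf Proof:}
In a finite volume with zero boundary conditions, Lemma \ref{sign} applies to all clusters. The cluster through a given point $(x,\tau)$ is then negative with $Q>k$ with probability at most $e^{-k}$. This event is an increasing union of local events, so by Lemma \ref{conv} the bound holds under $\PP_{t,u}$. Infinite clusters have $Q=\infty$; hence they are positive and marked.

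A finite cluster is unmarked and positive with the same conditional probability as it is negative, namely $e^{-Q}/(1+e^{-Q})$. This gives (\ref{R}). It also shows that reversing the signs of all unmarked clusters preserves the joint law of $(\phi,\phi',\cD)$. This operation turns $\phi$ into $\phi^+$, so $(\phi^+,\cD)$ has the law of $(\phi,\cD)$.

For (\ref{dens}), apply (\ref{sz}) to $F=1-e^{-Q}$ on positive clusters, with $b=K(t-u)$. Trivial clusters add at most $K(t-u)$, and $t-u\le K\cR(t,u)$ by (\ref{Rdef}).

Finally, $\PP(z\in\cD|\phi,\phi',\Pi)=1-\exp(-\sum_{+,\,C\ni z}Q(C))$ is increasing in $\phi$ and decreasing in $\phi'$. So (\ref{neg}) follows from the FKG inequality.
$\blacksquare$

\section{Linear Response and Infinite Clusters}

In this section we assume condition (a) of Theorem \ref{main} at $h=0$. Constants may depend on the value of the lower limit. By convexity, $p$ is differentiable at $0$, and there is a sequence of values $s\downarrow0$ such that $\pm s,\pm2s$ are uniqueness points and
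\begin{equation}\label{lip}
\cR(t,u)\le Ks\qquad\text{for all }t>u\text{ in }\{0,\pm s,\pm2s\}.
\end{equation}
All limits in $s$ are taken along this sequence. Our aim is the following statement.

\begin{proposition}\label{lr}
$\EE_{s,-s}[w_0;\,0\lra\infty]=o(s)$.
\end{proposition}

\subsection{Preliminary estimates}

Divide (\ref{R}) for $(t,u)=(s,0)$ by $s$ and replace the clusters by their components inside $\Lambda_r$. This can only decrease the sum over positive clusters. Let $s\to0$ using Lemma \ref{conv}, and then let $r\to\infty$. We get
\begin{equation}\label{chi}
\chi\ \stackrel{\rm def}{=}\ \EE_{0,0}\sum\nolimits_+\alpha_0(C)M(C)<\infty .
\end{equation}
So under $\PP_{0,0}$ all clusters are finite, and (\ref{sz}) with $F=\|C\|$ gives
\begin{equation}\label{Y}
\EE_{0,0}Y<\infty,\qquad Y=|\cC_0|+\sum_{+,\,C\ni0}M(C).
\end{equation}
In particular, for each fixed $b>0$,
\begin{equation}\label{tail}
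\PP_{0,0}(Y\ge b/s)=o(s),\qquad\text{and}\qquad g(r)\ \stackrel{\rm def}{=}\ \sum_{|y|\ge r}\PP_{0,0}(0\lra y)\to0\quad(r\to\infty).
\end{equation}

Let $\cA_n$ be the event that a nontrivial positive cluster with $\|C\|>n$ touches $0$. If $b/s<\|C\|\le KM(C)$, then $Q(C)\ge b/K$ for the pair $(s,0)$. Hence (\ref{sz}), (\ref{R}) and (\ref{lip}) yield
\begin{equation}\label{big}
\EE_{s,0}[w_0;\cA_{b/s}]\le K_b\,s,\qquad\text{with }K_b=K\text{ for }b\ge1 .
\end{equation}
The positive clusters of the pair $(s,2s)$ are the negative clusters of the pair $(2s,s)$. By (\ref{R}) and $e^Q-1\ge Q^2/2$, we have $\EE_{s,2s}\sum_+\alpha_0M^2\le K/s$. Since $|\cC_0|^2\le1+w_0\sum'_{+,\,C\ni0}N(C)^2$, the estimate (\ref{sz}) gives
\begin{equation}\label{second}
\EE_{s,2s}|\cC_0|^2\le K/s,\qquad\PP_{s,2s}(\cA_n)\le K/(sn^2).
\end{equation}

\subsection{Covering by an independent set}

Let $t\in\{s,2s\}$. We construct a pair with the law $\PP_{t,0}$ in two stages. First take $\phi^0\sim\nu_0$ and, using an auxiliary copy, raise it to $\phi\sim\nu_t$. Denote the marked set of this operation by $\cS$. Then $\PP(0\in\cS)\le Ks$, and $\phi=\phi^0$ off $\cS$. Next take $\phi'\sim\nu_0$ and $\Pi$ independent of all this. The following lemma says that the large clusters of $(\phi,\phi')$ stay close to a sparse set which does not depend on $\phi'$.

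\begin{lemma}\label{cover}
For the pair $(\phi,\phi')$ and $r'>r\ge R$,
\begin{gather}
\PP(0\notin\cS^{r'},\ 0\lra\cS^r)\le Kr^dg(r'-r)\,s,\label{c1}\\
\PP(0\notin\cS^{r'},\ \cA_{1/s})\le Kg(r'-R)\,s+o(s).\label{c2}
\end{gather}
Moreover, for every $\varepsilon>0$ the marked set $\cD$ of $(\phi,\phi')$ can be generated together with a random set $\cZ$, in a translation invariant way, so that
\begin{equation}\label{c3}
\PP(0\in\cZ)\le K_\varepsilon s,\qquad\PP(0\in\cD\setminus\cZ)\le\varepsilon s .
\end{equation}
The construction of $\cZ$ uses only random variables independent of $\phi'$.
\end{lemma}
{\bf Proof:}
On the event in (\ref{c1}), follow a chain of excursions from $0$ up to its first site $y$ in $\cS^r$. No site of this chain lies in $\cS$. So $0\lra y$ also for the pair $(\phi^0,\phi')$, whose law is $\PP_{0,0}$. Furthermore, $|y|\ge r'-r$, and some $z\in\cS$ lies within distance $r$ of $y$. For fixed $y$ and $z$, the first inequality in (\ref{neg}) bounds the probability of this by $Ks\,\PP_{0,0}(0\lra y)$. Summation gives (\ref{c1}).

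If $0\not\lra\cS^R$, the positive clusters touching $0$ are the same for $(\phi,\phi')$ and for $(\phi^0,\phi')$. So (\ref{c2}) follows from (\ref{c1}) and (\ref{tail}).

To generate the marks, take an independent Poisson process of unit intensity on $\mathbf{Z}^d\times S_\beta\times\mathbf{R}_+$. Call its point $(x,\tau,v)$ active if $v<D(\phi_x(\tau))-D(\phi'_x(\tau))$, and mark the clusters that contain an active point. Let $\cS_1$ be the set of sites carrying a point, active or not, with $v\le rs$. Put $\cZ=(\cS\cup\cS_1)^r$. Its density is at most $Kr^{d+1}s$.

If $0\in\cD\setminus\cZ$, there are two possibilities. The first is that $0\lra\cS^R$, which has probability at most $Kg(r-R)s$. The second is that a positive cluster of $(\phi^0,\phi')$ touching $0$ contains an active point with $|x|>r$ or $v>rs$. With $\delta_x=|\psi_0(\phi_x)-\psi_0(\phi'_x)|$, its probability is at most
\[
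Ks\ \EE_{0,0}\sum_{+,\,C\ni0}\ \sum_x\int_{C_x}\delta_x\,\one\{|x|>r\text{ or }K\delta_x>r\}.
\]
By (\ref{Y}) the expectation tends to $0$ as $r\to\infty$. It remains to take $r$ large.
$\blacksquare$

\subsection{Large clusters are rare}

\begin{lemma}\label{key}
For $b\ge1$, \ $\limsup_{s\to0}s^{-1}\PP_{s,0}(\cA_{b/s})\le K/b$.
\end{lemma}
{\bf Proof:}
\emph{The construction.} Fix $\varepsilon>0$ and take $\phi'\sim\nu_0$. We perform the construction of Lemma \ref{cover} twice, with this same $\phi'$ and with otherwise independent randomness.
\begin{itemize}
\item With $t=s$ we obtain $\phi$, $\cS$ and $\Pi$.
\item With $t=2s$ we obtain a second partner for $\phi'$, the marked set $\cD$ of this second pair, and the set $\cZ$ from (\ref{c3}). Let $\phi^+\sim\nu_{2s}$ be the corresponding raised version of $\phi'$.
\end{itemize}
Then
\begin{equation}\label{ind}
\cZ\text{ is independent of }(\phi,\phi',\Pi),\qquad(\phi^+,\cD,\cZ)\text{ is independent of }(\phi,\cS,\Pi).
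\end{equation}
The triples $(\phi,\phi',\Pi)$ and $(\phi,\phi^+,\Pi)$ have the laws $\PP_{s,0}$ and $\PP_{s,2s}$. They coincide off $\cD$. We write $\cC_x^+$ for the set $\cC_x$ of the second triple.

A \emph{piece} is a positive cluster of $(\phi,\phi',\Pi)$ in the lattice from which the sites of $\cZ$ have been removed. Put $n=b/s$ and $n_1=\lfloor1/(2K_\varepsilon s)\rfloor$, and define
\begin{align*}
E_1&=\{\text{a piece with }N(P)\ge n_1\text{ and }\|P\|\le n\text{ touches }0\},\\
E_2&=\{\text{a nontrivial piece with }\|P\|>n\text{ touches }0\}.
\end{align*}
On $\cA_n$, take a cluster which realizes this event. Select from it, without looking at $\cZ$, a connected subfamily that touches $0$ and touches exactly $n_1$ sites. If the cluster touches fewer sites, select all of it. By (\ref{ind}) and (\ref{c3}), the selected family avoids $\cZ$ with conditional probability at least $1/2$. In that case $E_1$ or $E_2$ occurs. Thus
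\begin{equation}\label{split}
\PP_{s,0}(\cA_n)\le2\PP(E_1)+2\PP(E_2).
\end{equation}

\emph{The event $E_1$.} We show that $\PP(E_1)=o(s)$ for fixed $b$ and $\varepsilon$. In this paragraph $P$ ranges over the pieces with $N(P)\ge n_1$ and $\|P\|\le n$. Condition on the loops, on $\cZ$, and on the bridges not ending in $\cZ$. Then $P$ is a whole cluster with probability $e^{-I(P)}$, where
\[
I(P)=\sum_x\sum_{z\in\cZ}J_{xz}\int_{P_x}(\zeta_x\zeta_z)^+ .
\]
Let $E_0$ be the event that a whole cluster with $N(C)\ge n_1$ and $\|C\|\le n$ touches $0$. For every $k>0$,
\begin{equation}\label{E1}
\PP(E_1)\le e^k\,\PP_{s,0}(E_0)+\frac1k\,\EE\sum_{P\ni0}I(P).
\end{equation}
A cluster as in $E_0$ has $Q\le Kb$. By Lemma \ref{sign} it is negative with conditional probability at least $(1+e^{Kb})^{-1}$. By monotonicity and (\ref{tail}),
\[
\PP_{s,0}(E_0)\le(1+e^{Kb})\,\PP_{0,s}(|\cC_0|\ge n_1)\le(1+e^{Kb})\,\PP_{0,0}(|\cC_0|\ge n_1)=o(s).
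\]
For the last term of (\ref{E1}) we use mass transport and $N(P)\le n$, and then (\ref{ind}), (\ref{big}) and (\ref{c3}):
\[
\EE\sum_{P\ni0}I(P)\le Kn\,\EE[w_0;\cA_{n_1},\,0\in\cZ^R]=Kn\,\EE_{s,0}[w_0;\cA_{n_1}]\ \PP(0\in\cZ^R)\le K_{b,\varepsilon}\,s .
\]
Divide (\ref{E1}) by $s$, let $s\to0$, and then let $k\to\infty$.

\emph{The event $E_2$.} Let $r'>r>R$, and let $P$ be a piece which realizes $E_2$. There are three cases.

(i) $0\notin\cS^r$. By (\ref{c2}) this has probability at most $Kg(r-R)s+o(s)$.

(ii) $P$ touches no site of $\cD$. Then $P$ lies in a positive cluster of $(\phi,\phi^+,\Pi)$. By (\ref{second}) this has probability at most $Ks/b^2$.

(iii) $0\in\cS^r$ and $P$ touches $\cD$. Follow a chain in $P$ from $0$ up to its first site $z$ in $\cD$. Let $y$ be the preceding site, or $y=0$ if $z=0$. Then $0\in\cC^+_y$ and $|z-y|\le R$. Also $z\notin\cZ$, because $P$ is a piece. Summing over $y$ and translating, we bound the probability of this case by
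\[
\sum_{|z|\le R}\EE\big[\,|\cC_0^+\cap\cS^r|\,;\ z\in\cD\setminus\cZ\big].
\]
Now
\[
|\cC_0^+\cap\cS^r|\le\frac{|\cC_0^+|^2}{n}+n\,\one\{0\notin\cS^{r'},\ \cC_0^+\cap\cS^r\ne\emptyset\}+n\,\one\{0\in\cS^{r'}\}.
\]
For fixed $(\phi,\cS,\Pi)$, the first two terms are decreasing in $\phi^+$. By (\ref{ind}) and the second inequality in (\ref{neg}), restricting them to the event $z\in\cD$ gains a factor $Ks$. The mean of the first term is at most $K/(sn)$, by (\ref{second}). The mean of the second is at most $Knr^dg(r'-r)s$, by (\ref{c1}) and $\phi^+\ge\phi'$. The third term has mean at most $Kn(r')^ds$. It is independent of the event $z\in\cD\setminus\cZ$, whose probability is at most $\varepsilon s$.

Collecting the three cases and using (\ref{split}), we arrive at
\[
\limsup_{s\to0}\frac{\PP_{s,0}(\cA_{b/s})}{s}\le K\Big[\frac1b+g(r-R)+b\,r^dg(r'-r)+b\,(r')^d\varepsilon\Big].
\]
Let $\varepsilon\to0$, then $r'\to\infty$, and then $r\to\infty$.
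$\blacksquare$

\vskip.1cm\noindent
{\bf Proof of Proposition \ref{lr}:}
We first show that
\begin{equation}\label{upper}
\cR(s,0)\le\chi s+o(s).
\end{equation}
Split the sum over positive clusters in (\ref{R}) according to whether $\|C\|>b/s$. By Lemma \ref{mom}, the large trivial clusters contribute $o(s)$. Since $\int|\zeta_0|\le K\sqrt{w_0}$, the large nontrivial ones contribute at most
\[
K\big(\EE_{s,0}[w_0;\cA_{b/s}]\ \PP_{s,0}(\cA_{b/s})\big)^{1/2}\le Kb^{-1/2}s+o(s),
\]
by (\ref{big}) and Lemma \ref{key}. By Lemma \ref{sign}, the remaining clusters contribute
\[
\EE_{s,0}\sum_{-,\ \|C\|\le b/s}\alpha_0(C)(e^{Q(C)}-1)\le\EE_{0,0}\sum\nolimits_+\alpha_0(C)\Big[\exp\big(e^{Ks}\min\{sM(C),b\}\big)-1\Big].
\]
Here we used (\ref{QM}), exchanged the two copies, and used that $\PP_{0,0}$ dominates $\PP_{0,s}$. By (\ref{chi}) and dominated convergence, the right side is $\chi s+o(s)$. Letting $b\to\infty$ gives (\ref{upper}).

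The map $(\phi,\phi')\mapsto(-\phi',-\phi)$ preserves $\zeta$ and turns $\PP_{0,-s}$ into the measure $\PP_{s,0}$ of the potential $V(-v)$. This potential satisfies the same hypotheses and has the same $\chi$. Hence (\ref{upper}) also holds for $\cR(0,-s)$, and
\[
\cR(s,-s)=\cR(s,0)+\cR(0,-s)\le2\chi s+o(s).
\]
On the other hand, by Lemma \ref{conv} the clusters contained in $\Lambda_r$ contribute $2\chi_rs+o(s)$ to $\cR(s,-s)$ in (\ref{R}). Here $\chi_r$ is the part of (\ref{chi}) due to such clusters, and $\chi_r\uparrow\chi$. So the infinite clusters contribute $o(s)$. Now apply (\ref{sz}) to the indicator of infinite clusters, with $b=0$.
$\square$

\section{Decision Trees and a Finite-Size Estimate}

\subsection{A covariance inequality}

Let $\Delta$ be finite, and let $\PP$ be the product of $\pi_{\Delta,t}(\cdot|\xi)$, $\pi_{\Delta,u}(\cdot|\xi')$ and the law of $\Pi$. Put
\[
\Psi_y=\int\big(\psi_t(\phi_y)-\psi_u(\phi_y')\big).
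\]
For an edge $e\subset\Delta$ and $k\ge1$, the \emph{layer} $\Pi_{e,k}$ is the restriction of $\Pi$ to $\{e\}\times S_\beta\times[J_e(k-1)^2,J_ek^2)$. We write $|\Pi_{e,k}|$ for its number of points. The loops $\phi_y$, $-\phi'_y$ with $y\in\Delta$, and the layers, are called \emph{coordinates}.

A decision tree inspects coordinates one at a time, choosing each as a measurable function of those already seen, and stops a.s. Let $\delta_y$ be the probability that it inspects a loop at $y$, and $\delta_{e,k}$ the probability that it inspects $\Pi_{e,k}$.

\begin{proposition}\label{osss}
Let $G\in[0,1]$ be a function of the inspected coordinates, and let $f\in L^2(\PP)$ be increasing. Then
\begin{equation}\label{os}
\Cov(f,G)\le K\sum_y\delta_y\Cov(f,\Psi_y)+2\sum_{e,k}\delta_{e,k}\Cov(f,|\Pi_{e,k}|),
\end{equation}
where $K$ does not depend on $\Delta$, $\xi$, $\xi'$ or $t,u\in[-1,1]$.
\end{proposition}
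{\bf Proof:}
\emph{Step 1: reduction to finite dimensions.} By truncation we may assume that $f$ is bounded and that only finitely many layers are involved. Average $f$ over small constant shifts of $(\phi,-\phi')$, so that it becomes Lipschitz in the loops. Then evaluate it on their piecewise linear interpolations with nodes on a fine dyadic grid of $S_\beta$, and mollify. The result is increasing, smooth in the grid values, and close to $f$ in $L^2$. By martingale convergence, $G$ and the rules of the tree can be changed on an event of small probability so that they, too, depend on the loops only through grid values.

Finally, replace the integrals in (\ref{pi}) and in $\Psi_y$ by Riemann sums over a finer grid, with $n$ points and mesh $\varepsilon=\beta/n$. As $n\to\infty$, the densities with respect to the Gaussian measure converge boundedly, and the sums converge to $\Psi_y$ in $L^2$. So it is enough to prove (\ref{os}) for the grid values, with $K$ independent of $n$.

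The grid values of a $\gamma$-distributed loop have a Gaussian law $\gamma_n$, with inverse covariance $A_n$. By Mehler's formula, $A_n$ has nonpositive off-diagonal entries and constant row sums $\varepsilon a_n$, where $a_n\uparrow a$. The joint density of the grid values of one copy is therefore log-supermodular, and so are its marginals \cite{KR}. Consequently, by successive conditional quantiles, any coordinate can be sampled given any set of other coordinates from one uniform variable, in a way that is increasing in the given values.

\emph{Step 2: interpolation, as in \cite{DRT}.} Let the tree run through all remaining coordinates after its stopping time $T$. Let $U_j,U_j'$ be independent uniform variables. Sample the configuration in the order $i_1,i_2,\dots$ dictated by the tree, using $U_j$ at step $j$. Let $X^l$ be the configuration sampled in this same order, with $U_j$ replaced by $U_j'$ for $j\le\min\{l,T\}$. Then $G$ is a function of $U_1,\dots,U_T$. Given these variables, $X^T$ has the law $\PP$. Hence
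\begin{equation}\label{hyb}
\Cov(f,G)=\EE\big[G\,(f(X^0)-f(X^T))\big]\le\sum_l\EE\big[|f(X^{l-1})-f(X^l)|;\ l\le T\big].
\end{equation}

Condition on $U_1,\dots,U_{l-1}$ and suppose that $l\le T$. This fixes $A=\{i_1,\dots,i_{l-1}\}$ and $i=i_l$. The two configurations agree on $A$, and their common value $X_A$ has its unconditioned law. Their values $v,v'$ at $i$ are independent samples from the conditional law $\rho$ given $X_A$. Put $g(v)=\EE[f|X_A,X_i=v]$.

Now condition also on $U_l$ and $U_1',\dots,U_l'$. For any value $z$ of the coordinate $i$, let $X(z)$ be the configuration obtained by continuing from $(X_A,z)$ with $U_{l+1},U_{l+2},\dots$ It increases with $z$ and has the law $\PP(\cdot|X_A,z)$. Therefore ${\sf d}(z,z')=\EE|f(X(z))-f(X(z'))|$ is a pseudometric, and
\begin{equation}\label{pm}
{\sf d}(z,z')=g(z')-g(z)\qquad\text{whenever }z\le z' .
\end{equation}
By (\ref{hyb}), it suffices to bound the mean of ${\sf d}(v,v')$, for each fixed $A$, by the covariance which corresponds to $i$ in (\ref{os}). We use only (\ref{pm}) and the triangle inequality.

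\emph{Step 3: a layer.} Attach independent uniform labels to the points of $v$ and $v'$. Let $v_\theta$ consist of the points of $v$ with label greater than $\theta$ and the points of $v'$ with label at most $\theta$. Each $v_\theta$ has the law $\rho$, and ${\sf d}(v,v')$ is at most the total variation of $\theta\mapsto g(v_\theta)$. By the Mecke formula, the mean of this variation is $2\Cov_\rho(g,|v|)$. Its average over $X_A$ is $2\Cov(f,|\Pi_{e,k}|)$.

\emph{Step 4: a variance bound.} Since $V''\to\infty$, for each $k$ we can write $V_t=W_1+W_2$ with $W_1''\ge k$ and with $W_2$, $W_2'$ bounded uniformly in $t$. Take $k=\hat J$ and $b=\sup|W_2'|$. Let $\mu$ be the law of the grid values of one copy in any finite volume, with arbitrary linear terms in the exponent. Let $\mu^r$ be obtained from $\mu$ by replacing $W_2(v)$ with $-rv$. By the FKG inequality, $\mu^{-b}\le\mu\le\mu^b$.

The Hessian of the negative logarithm of the density of $\mu^r$ is at least $\bigoplus_xA_n$. By the Brascamp-Lieb inequality \cite{BL}, each grid value $\phi_{x,j}$ has variance at most $K$ under $\mu^r$. Integration by parts in the direction of a global constant shift, followed by the FKG inequality, gives
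\[
1\ge a_n\Cov_{\mu^r}\Big(\phi_{x,j},\ \varepsilon\sum_{y,j'}\phi_{y,j'}\Big)=a_n\,\partial_r\mu^r(\phi_{x,j}).
\]
So the means under $\mu^{\pm b}$ differ by at most $2b/a_n$. It follows that ${\rm Var}_\mu(\phi_{x,j})\le K_0$, whatever the volume and the linear terms.

\emph{Step 5: a loop.} Let $i$ be $\phi_y$; the case of $-\phi_y'$ is symmetric. Then
\[
\rho({\rm d}v)\propto\exp\Big(-\varepsilon\sum_jV_t(v_j)+\ell(v)\Big)\gamma_n({\rm d}v),
\]
where $\ell$ is a linear function plus the logarithm of the partition function of the other sites not yet sampled. By Step 4, the second derivative of $\ell$ in a direction $z$ is at most
\[
K_0\hat J^2\Big(\varepsilon\sum_j|z_j|\Big)^2\le K_0\hat J^2\beta\,\varepsilon\sum_jz_j^2 .
\]
Decompose $V_t$ again, now with $k=K_0\hat J^2\beta$. We find that $K^{-1}\rho_0\le\rho\le K\rho_0$, where $\rho_0$ is a probability measure with a log-concave density relative to $\gamma_n$. By Caffarelli's contraction theorem \cite{Caf}, $\rho_0$ is the image of $\gamma_n$ under a map $\mathcal{T}$ which is $1$-Lipschitz for the norm $(z,A_nz)^{1/2}$.

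We use the rotation argument of Maurey and Pisier \cite{Pis}. For independent $B,B'\sim\gamma_n$ put $B_\theta=B\cos\theta+B'\sin\theta$ and $v_\theta=\mathcal{T}(B_\theta)$. The vector $\dot B_\theta$ has the law $\gamma_n$ and is independent of $B_\theta$. So, given $B_\theta$, the vector $\dot v_\theta$ is centered Gaussian with covariance at most $A_n^{-1}$. The conditional mean of $\max_j|\dot v_{\theta,j}|$ is then at most $\gamma(\sup|\omega|)$.

Write $\partial g=\sum_j\partial g/\partial v_j\ge0$. By (\ref{pm}), ${\sf d}(z,z')$ is at most the infimum of $\int\max_j|\dot z_{\theta,j}|\,\partial g(z_\theta)\,{\rm d}\theta$ over Lipschitz paths from $z$ to $z'$. The path $(v_\theta)_{0\le\theta\le\pi/2}$ shows that this infimum has mean at most $K\rho_0(\partial g)$ under $\rho_0\otimes\rho_0$. Hence its mean under $\rho\otimes\rho$ is at most $K\rho(\partial g)$.

Now average over $X_A$ and apply the grid version of (\ref{ibp}) to the increasing function $g=\EE[f|X_A,X_i]$. We get at most $K$ times the covariance of $g$ with $\varepsilon\sum_j\psi_t(\phi_{y,j})$. This sum is a function of $X_i$, so $g$ may be replaced by $f$. By the FKG inequality the result is at most $K\Cov(f,\Psi_y)$.
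$\blacksquare$

\subsection{The finite-size estimate}

\begin{proposition}\label{fs}
There is $\varepsilon_0>0$ with the following property. Let $\pm s$ be uniqueness points, $0<s\le1$, and suppose that $\EE_{s,-s}[w_0;0\lra\infty]<\varepsilon_0s$. Then the following holds for all large $n$, all $|t|\le s/2$, and all $\xi,\xi'$ bounded by $n$ in modulus. Under $\pi_{\Lambda_{4n},t}(\cdot|\xi)\otimes\pi_{\Lambda_{4n},t}(\cdot|\xi')$, the probability that a cluster touches both $0$ and $\Lambda_n^c$ is at most $2\exp(-cn^{1/10})$.
\end{proposition}
{\bf Proof:}
For $t\in[0,s]$ and $n\ge R$, let $\EE^{n,t}$ refer to the pair in $\Lambda_{4n}$ with potentials $V_t$, $V_{-t}$ and constant boundary conditions $n$, $-n$. By Lemma \ref{mom}, the loops in $\Lambda_{3n}$ have uniformly bounded exponential moments. Put
\[
\tilde w_x=\Big(1+\max_{|y-x|\le R}\ \sup_\tau\zeta_y^+(\tau)\Big)^2\le Kw_x,\qquad G=\one\{0\lra\Lambda_n^c\},\qquad f=\tilde w_0G,
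\]
\[
\theta_n(t)=\EE^{n,t}f,\qquad\bar\theta_n(t)=\frac1n\Big(1+\sum_{R\le j\le n}\theta_j(t)\Big).
\]
The function $f$ is increasing, $\theta_n\le K$, and $\theta_n'=\sum_y\Cov(f,\Psi_y)\ge0$. By monotonicity and the symmetry between the copies, it suffices to bound $\theta_n(s/2)$. By Lemma \ref{conv},
\begin{equation}\label{start}
\limsup_{n\to\infty}\theta_n(s)\le K\varepsilon_0s .
\end{equation}

\emph{The layers.} Let $e=\{x,y\}$. At times $\tau$ with $\zeta_x(\tau),\zeta_y(\tau)>0$, let $\nabla_\tau f\ge0$ be the change of $f$ caused by adding a bridge at $(e,\tau)$. At other times put $\nabla_\tau f=0$. By the Mecke formula,
\[
\Cov(f,|\Pi_{e,k}|)\le J_e\,\EE\int\min\{k^2,\zeta_x\zeta_y\}\,\nabla_\tau f\le\frac k2\,J_e\,\EE\int(\zeta_x+\zeta_y)\,\nabla_\tau f .
\]
Adding a constant $v>0$ to $\phi_x$ keeps all positive bridges. At the times in question it also creates new ones, with intensity $vJ_e\zeta_y$. By Fatou's lemma, the derivative of $\EE f$ in $v$ at $0$ is thus at least $J_e\EE\int\zeta_y\nabla_\tau f$. The same holds with $x$ and $y$ exchanged, so (\ref{ibp}) gives
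\begin{equation}\label{lay}
\Cov(f,|\Pi_{e,k}|)\le Kk\,\Cov(f,\Psi_x+\Psi_y).
\end{equation}

\emph{The trees.} For $1\le l\le n$ let $B_l=\{x:l\le|x|<l+R\}$. We explore the positive clusters inside $\Lambda_{n+R}$ that touch $B_l$, starting from the positive excursions at the sites of $B_l$. Whenever a site $x$ is reached, we inspect the loops within distance $R$ of $x$. We then inspect the layers with $k\le\tilde w_x^{1/2}$ on the edges at $x$; no other layer can carry a positive bridge. A cluster going from $0$ to $\Lambda_n^c$ touches $B_l$, so this tree determines $G$. By (\ref{os}) and (\ref{lay}),
\begin{equation}\label{tree}
\Cov(f,G)\le K\sum_{x\in\Lambda_{n+R}}\EE^{n,t}[\tilde w_x;x\lra B_l]\sum_{|y-x|\le R}\Cov(f,\Psi_y).
\end{equation}

Let $j=\lfloor{\rm dist}(x,B_l)/10\rfloor$ and suppose that $j\ge R$. Then $x+\Lambda_{4j+R}\subset\Lambda_{3n}$. Outside an event of probability $Ke^{-cj^2}$, the loops surrounding $x+\Lambda_{4j}$ are bounded by $j$. By the DLR equation and monotonicity,
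\[
\EE^{n,t}[\tilde w_x;x\lra B_l]\le\theta_j(t)+Ke^{-cj^2}.
\]
For fixed $x$, each value of $j$ arises from at most $K$ values of $l$. Also $\Cov(f,G)=\theta_n(1-\EE G)\ge\theta_n(1-\theta_n)$. Averaging (\ref{tree}) over $l$, we obtain
\begin{equation}\label{di}
(\log\theta_n)'\ge c/\bar\theta_n\qquad\text{as long as }0<\theta_n\le1/2 .
\end{equation}

\emph{The iteration} is in the style of \cite{Men}. Fix a small $u_0>0$ and put $u_{j+1}=u_j^2$, $s_0=s$, $s_{j+1}=s_j-s\sqrt{u_j}$. Then $s_j\ge s/2$ for all $j$. If $\varepsilon_0$ is small, (\ref{start}) gives $n_0$ such that $\theta_n(s)$ and $\bar\theta_n(s)$ are at most $su_0$ for $n\ge n_0$.

Suppose that $\bar\theta_n(s_j)\le su_j$ for $n\ge n_j$, where $n_j\geq n_0$. By (\ref{di}), for these $n$,
\begin{equation}\label{it}
\theta_n(s_{j+1})\le s\exp(-c/\sqrt{u_j})\le su_{j+1}/2 .
\end{equation}
Hence $\bar\theta_n(s_{j+1})\le su_{j+1}$ for $n\ge n_{j+1}=\lceil Kn_j/(su_{j+1})\rceil$, and the induction continues. For large $j$ we have $n_{j+1}\le u_j^{-5}$. Applying (\ref{it}) with $n_j\le n<n_{j+1}$, we get $\theta_n(s/2)\le\exp(-cn^{1/10})$.
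$\blacksquare$

\section{Proof of Theorems \ref{main} and \ref{cor}}

Assume condition (a) at $h=0$. By Proposition \ref{lr} we can fix $s$ for which the conclusion of Proposition \ref{fs} holds. In this section both copies have the same potential $V_t$ with $|t|\le s/2$, so that finite clusters carry fair signs. All estimates are uniform in $t$.

\subsection{Uniqueness and decay of correlations}

Let $n\ge2R$. Partition $\mathbf{Z}^d$, or $\mathbf{T}_L$ with $L\ge10n$, into boxes with sides between $n$ and $2n$, called \emph{blocks}. Two blocks are \emph{adjacent} if their distance is at most $10n$. Each block has at most $K$ adjacent ones, with $K$ independent of $n$. A site $x$ is \emph{high} if $H_x>n^2$. It is \emph{long} if some cluster touches both $x$ and a site at distance greater than $n$ from $x$. A block is \emph{bad} if it contains a high or a long site.

\begin{lemma}\label{pei}
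There are $\eta_n\to0$ such that any $k$ given blocks are all bad with probability at most $\eta_n^k$. This holds under a product of two tempered Gibbs measures and under the product of two periodic measures. It also holds for blocks contained in a set $\Gamma$ under the product of two kernels in $\Gamma^{5n}$, provided that the boundary conditions have no high site.
\end{lemma}
{\bf Proof:}
Select $k'\ge k/K$ pairwise non-adjacent blocks among the given ones. A bad block is of one of two types. Either there is a high site within distance $4n+R$ of it, or there is none and the block contains a long site.

In all three situations, Lemma \ref{mom} holds with $\rho_x\le K$ at the sites concerned. So $j$ selected blocks are all of the first type with probability at most $(Kn^de^{-\lambda n^2})^j$. For the second type, choose a long site $x_i$ in each block and condition on the loops outside the boxes $x_i+\Lambda_{4n}$. These boxes do not interact, and Proposition \ref{fs} gives the bound $(Kn^d\exp(-cn^{1/10}))^j$. At least $k'/2$ selected blocks have the same type. Summing over their possible choices completes the proof.
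$\blacksquare$

\vskip.1cm
If a cluster touches $x$ and $y$ with $|x-y|>2n$, then all sites touched by it are long. For a fixed large $n$, Lemma \ref{pei} and a count of connected families of blocks give
\begin{equation}\label{exp}
\PP(\text{some cluster touches }x\text{ and }y)\le Ke^{-c|x-y|}.
\end{equation}
Here the constants depend on $n$. In particular, all clusters are finite. Reversing the signs of all clusters touching a finite set $A$ therefore preserves the law, and it exchanges $\phi_A$ and $\phi'_A$. So any two tempered Gibbs measures coincide.

If no cluster touches both $A$ and $B$, the same operation changes the sign of $(F(\phi)-F(\phi'))(G(\phi)-G(\phi'))$. The mean of this product is $2\Cov(F,G)$. By (\ref{exp}) and H\"older's inequality we obtain (\ref{clust}), both in infinite volume and on the tori. The finitely many tori with $L<10n$ are covered by increasing $K$.

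\subsection{Absence of zeros}

We now work on $\mathbf{T}_L$. For real $\theta$ and $A\subset\mathbf{T}_L$ put
\[
\Phi_A=\prod_{C\text{ not touching }A}\cos(\theta\alpha(C)),\qquad\Xi_A=\EE\,\Phi_A .
\]
Then $\Xi_{\mathbf{T}_L}=1$, and by Lemma \ref{sign}
\begin{equation}\label{Z}
\Xi_\emptyset=\EE\exp\Big(i\theta\sum_x\int\zeta_x\Big)=\Big|\frac{Z_L(t+i\theta)}{Z_L(t)}\Big|^2 .
\end{equation}
Let $\cK_A$ be the union of $A\times S_\beta$ and all clusters touching $A$. Let $\cF_A$ be the $\sigma$-algebra generated by $\cK_A$, its bridges, and the restrictions of $\phi,\phi'$ to it.

\begin{lemma}\label{pos}
$\EE[\Phi_A|\cF_A]\ge0$.
\end{lemma}
{\bf Proof:}
Let $S(\phi)$ be the integral of $\phi$ over the complement of $\cK_A$. By Lemma \ref{sign}, the conditional mean of $\Phi_A$ equals that of $\exp(i\theta S(\phi)-i\theta S(\phi'))$.

To find the conditional law, use the Mecke formula to fix the finitely many bridges of $\cK_A$. Outside $A$, the set $\cK_A$ then consists of the excursions which straddle finitely many fixed times. Under the Gaussian measure, the strong Markov property shows that on the complementary arcs the two copies are independent Ornstein-Uhlenbeck bridges with the same endpoints. At the untouched sites they are independent free loops.

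Consider $(x,\tau)\in\cK_A$ and $(y,\tau)\notin\cK_A$. Their interaction, together with the absence of a bridge between them, contributes to the exponent the density
\[
\tfrac12J_{xy}\big[(\phi_x+\phi_x')(\phi_y+\phi_y')-|\zeta_x||\zeta_y|\big].
\]
So the conditional law of the two copies off $\cK_A$ is proportional to
\[
\exp\Big(-\sum_y\int b_y\,|\phi_y-\phi_y'|\Big)\rho({\rm d}\phi)\rho({\rm d}\phi'),
\]
where the measure $\rho$ and the functions $b_y\ge0$ are $\cF_A$-measurable. The exponential is a positive definite kernel in $(\phi,\phi')$, being a limit of products of kernels $e^{-b|v-v'|}$. The claim follows.
$\blacksquare$

\begin{lemma}\label{zero}
There is $\theta_0>0$ such that $Z_L(t+i\theta)\ne0$ for all $L$, $|t|\le s/2$ and $|\theta|\le\theta_0$.
\end{lemma}
{\bf Proof:}
Let $n$ be large and $L\ge10n$. In this proof $K$ does not depend on $n$. As in the proof of the Lov\'asz local lemma (see \cite{SS}), we show by downward induction on $|A|$ that
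\begin{equation}\label{lll}
\Xi_A\ge(1+n^{-d})^{-1}\,\Xi_B,\qquad B=A\cup\{x\},\quad x\notin A .
\end{equation}
The induction hypothesis gives $0<\Xi_{B'}\le(1+n^{-d})^{|B'\setminus B|}\,\Xi_B$ for all $B'\supset B$. We have $\Xi_B-\Xi_A=\EE[F\Phi_B]$, where $1-F$ is the product of $\cos(\theta\alpha(C))$ over the clusters touching $x$ but not $A$. Note that $0\le F\le|\theta|\sum_{C\ni x}\alpha(C)$.

Add the block of $x$ to the bad blocks and take its connected component. Let $E_\Gamma$ be the event that the union of this component is $\Gamma$, a union of $k$ blocks. On $E_\Gamma$ the clusters touching $x$ stay in $\Gamma^{2n}$. Hence $F\one_{E_\Gamma}\le|\theta|F_\Gamma$, where
\[
F_\Gamma=\sum_{z\in\Gamma^{2n}}\int|\zeta_z|\ \cdot\ \one\left\{\begin{array}{l}\text{all blocks of }\Gamma\text{ not containing }x\text{ are bad,}\\ \text{no site of }\Gamma^{5n+R}\setminus\Gamma^{5n}\text{ is high}\end{array}\right\}.
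\]
Put $B'=B\cup\Gamma^{12n}$. Then $F$, $E_\Gamma$ and $F_\Gamma$ are $\cF_{B'}$-measurable. Moreover, $\Phi_B$ is $\Phi_{B'}$ times an $\cF_{B'}$-measurable factor of modulus at most $1$. By Lemma \ref{pos},
\[
\EE[F\one_{E_\Gamma}\Phi_B]\le|\theta|\,\EE[F_\Gamma\Phi_{B'}].
\]
The function $\Phi_{B'}$ does not depend on the loops and the Poisson points inside $\Gamma^{5n}$. We may therefore replace $F_\Gamma$ by its average over these variables. This average is $\cF_{B'}$-measurable. By Lemmas \ref{pei} and \ref{mom} and the Schwarz inequality, it is at most $Kkn^d\eta_n^{(k-1)/2}$.

Apply Lemma \ref{pos} once more. Since $|B'\setminus B|\le Kkn^d$, we have $\Xi_{B'}\le K^k\,\Xi_B$. There are at most $K^k$ choices of $\Gamma$. Altogether,
\[
\Xi_B-\Xi_A\le|\theta|\,n^d\,\Xi_B\sum_{k\ge1}kK^k\eta_n^{(k-1)/2}.
\]
Fix $n$ so large that the series converges. Then (\ref{lll}) holds for $|\theta|\le\theta_0$, if $\theta_0$ is small. Thus $\Xi_\emptyset>0$, and (\ref{Z}) gives the claim. The finitely many $L<10n$ are handled by decreasing $\theta_0$.
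$\blacksquare$

\subsection{Completion of the proofs}

{\bf Proof of Theorem \ref{main}:}
We have shown that (a) implies (b), (c), and uniqueness with exponential clustering near $h$.

If (b) holds, the second derivative of $L^{-d}\log Z_L$, which equals $\sum_x\Cov_{\mu_{L,h'}}(\int\omega_0,\int\omega_x)$, is bounded uniformly in $L$ and in $h'$ near $h$. By (\ref{per}) this gives (a).

If (c) holds, the functions $L^{-d}\log Z_L$ are holomorphic in the disc. Their real parts are uniformly bounded above, since $|Z_L(z)|\le Z_L({\rm Re}\,z)$. By (\ref{per}) and Vitali's theorem they converge in the disc to a holomorphic extension of $p$. This gives (d). Clearly (d) implies (a).

Finally, the second derivatives converge as well. Hence (\ref{fdt}) follows from (b), Lemma \ref{conv} and dominated convergence.
$\square$

\vskip.1cm\noindent
{\bf Proof of Theorem \ref{cor}:}
Condition (d) is open in $h$, so $\Sigma$ is closed. A convex function has a finite second derivative almost everywhere, so (a) holds almost everywhere. At $h\in\Sigma$ the quotient in (a) tends to infinity. It remains to note that, by convexity,
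\[
p(h+s)+p(h-s)-2p(h)\le s\,\big[p'_+(h+s)-p'_-(h-s)\big].\qquad\square
\]

\end{document}
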